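\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{para}[equation]{}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\la}{\lambda}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
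\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{The Kac--Weisfeiler conjecture in low characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be the Lie algebra of a connected reductive group in characteristic $p>0$. We show that every finite-dimensional $\g$-module with $p$-character $\chi$ has dimension divisible by $p^e$, where $2e$ is the codimension of the stabilizer of $\chi$ in $\g$. There is no hypothesis on the group, on $p$, or on $\chi$. This extends Premet's theorem to the characteristics in which there is no nondegenerate trace form. The original conjecture of Kac and Weisfeiler has the dimension of the orbit of $\chi$ in place of $2e$. For a simply connected almost simple group, we show that it holds exactly when a nondegenerate trace form exists.
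\end{abstract}

\maketitle

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, with Lie algebra $\g$. A linear form $\chi$ on $\g$ defines the reduced enveloping algebra
\[
U_\chi(\g):=U(\g)\big/\big(x^p-x^{[p]}-\chi(x)^p : x\in\g\big).
\]
Each simple $\g$-module is a $U_\chi(\g)$-module for exactly one $\chi$, its \emph{$p$-character}. We write $D(\chi)$ for the greatest common divisor of the dimensions of the simple $U_\chi(\g)$-modules, and we put
\[
\g_\chi:=\{x\in\g\mid \chi([x,\g])=0\},\qquad e(\chi):=\tfrac12(\dim\g-\dim\g_\chi).
\]
Our main result is:

\begin{mainthm}\label{A}
For every connected reductive group $G$, in every characteristic $p>0$, and for every $\chi\in\g^*$, the number $p^{e(\chi)}$ divides $D(\chi)$.
\end{mainthm}

In 1971, Kac and Weisfeiler \cite[\S3.5]{WK} conjectured that
\[
p^{\dim G\cdot\chi}\ \text{ divides }\ D(\chi)^2\ \text{ for every }\chi\in\g^*. \tag{KW}
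\]
Premet \cite{P} proved (KW) under the \emph{standard hypotheses}: the derived group of $G$ is simply connected, $p$ is good, and $\g$ has a nondegenerate invariant symmetric bilinear form (see also \cite[\S7]{J}). Under these hypotheses $\dim G\cdot\chi=2e(\chi)$, so Theorem \ref{A} contains Premet's theorem. For $G$ simply connected and almost simple, the hypotheses say that $p$ is very good. Garibaldi \cite{Ga} showed that this is exactly the condition for some representation of $G$ to have a nondegenerate trace form. Our subject is the remaining characteristics, such as $2$, $3$, and $5$ for $E_8$.

Premet asked which restricted Lie algebras have the divisibility property of Theorem \ref{A} \cite[\S4.4, Question 1]{P}. It can fail for the Lie algebra of a non-reductive algebraic group; see \cite[Example 6.7]{Sh}. That paper also answers the question for Lie algebras of dimension less than $p$.

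The closest earlier work is that of Premet and Skryabin \cite[\S5]{PS}. Their deformation argument, which we recall in \S\ref{generic.sec}, gives the divisibility for a generic multiple of $\chi$. It therefore proves Theorem \ref{A} when the nonzero multiples of $\chi$ are conjugate to $\chi$, as they are for nilpotent $\chi$, and we claim nothing new in that case. The classical reduction to nilpotent $p$-characters \cite{WK,FP} uses parabolic induction, and it needs the centralizer of the semisimple part of $\chi$ to be a Levi subalgebra. This fails in bad characteristic. For $E_8$ in characteristic $5$, for instance, the centralizer can have type $A_4\times A_4$. We replace the reduction by:

\begin{mainthm}\label{B}
If the derived group of $G$ is simply connected, then $D(c\chi)=D(\chi)$ for all $\chi\in\g^*$ and $c\in k^\times$.
\end{mainthm}

To prove it, we construct a bimodule relating the $p$-characters $\chi$ and $c\chi$ for regular semisimple $\chi$, and extend it to a coherent sheaf. The construction requires a cocycle of the Weyl group to vanish, which is Proposition \ref{descent}. Proposition \ref{formula} shows that derived tensor product with the sheaf multiplies dimensions by a known factor, no matter which extension was chosen. The proofs of Theorems \ref{A} and \ref{B} use no case analysis and no information about nilpotent orbits.

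One always has $2e(\chi)\le\dim G\cdot\chi$, so (KW) asserts more than Theorem \ref{A}. The next result shows that the change of exponent is necessary.

\begin{mainthm}\label{C}
Let $G$ be almost simple. Then \emph{(KW)} fails if and only if $p$ is listed for $G$ in Table \ref{primes}. In particular, if $G$ is simply connected, then \emph{(KW)} holds if and only if $G$ has a representation with nondegenerate trace form.
\end{mainthm}

\begin{table}[ht]
\begin{tabular}{l|l}
$G$ & (KW) fails if $p$ is\\ \hline\hline
$\SL_n/\boldsymbol{\mu}_m$ & a divisor of $n/m$\\
type $B_n$, $C_n$ ($n\ge2$), or $D_n$ ($n\ge4$) & 2\\
type $G_2$, $F_4$, $E_6$, or $E_7$ & 2 or 3\\
type $E_8$ & 2, 3, or 5
\end{tabular}
\medskip
\caption{Primes for which (KW) fails.}\label{primes}
\end{table}

The second sentence of Theorem \ref{C} follows from the first and \cite{Ga}. The failure is not only an effect of the center of $\g$, since the Lie algebra of type $E_8$ is simple in every characteristic.

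Under the standard hypotheses, Premet and Topley \cite{PT} showed that $U_\chi(\g)$ has a module of dimension exactly $p^{e(\chi)}$. We do not know whether $D(\chi)=p^{e(\chi)}$ in general. Example \ref{E8} is a case in bad characteristic where it does.

\subsection*{Notation}
Modules over reduced enveloping algebras are finite-dimensional. Fix a maximal torus and a Borel subgroup $T\subset B$ of $G$, and write $\g=\fn^-\oplus\ft\oplus\fn$ and $\fb=\ft\oplus\fn$. We write $X$ for the character group of $T$, $\Phi$ for the root system, $Q$ for the root lattice, $W$ for the Weyl group, and $N$ for the number of positive roots. Fix Chevalley root vectors $x_\alpha$, and put $h_\alpha=[x_\alpha,x_{-\alpha}]$. We view $\ft^*=X\otimes k$ as the space of forms on $\g$ that vanish on all $x_\alpha$. It contains $\Lambda:=X/pX$. The annihilator in $\g^*$ of a subspace $\fs\subset\g$ is $\fs^\perp$. The Frobenius kernel of $G$ is $G_1$; its representations are the restricted $\g$-modules.

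For a simple root $\alpha$, let $n_\alpha\in N_G(T)$ be the usual lift of $s_\alpha$, so that $\Ad(n_\alpha)x_{\pm\alpha}=-x_{\mp\alpha}$. The group $N_G(T)$ is generated by $T$ and the $n_\alpha$, subject to the braid relations and the relations $n_\alpha tn_\alpha^{-1}=s_\alpha(t)$ and $n_\alpha^2=\alpha^\vee(-1)$; see \cite{T}. Basic facts about $U_\chi(\g)$ can be found in \cite{FP} and \cite{J}.

\section{Generic multiples of a $p$-character}\label{generic.sec}

The following result and the idea of its proof are due to Premet and Skryabin \cite[\S5]{PS}. We include a proof to make it plain that nothing is required of $p$.

\begin{prop}\label{generic}
Let $K$ be an algebraic closure of $k(t)$, and let $\chi\in\g^*$. Every $U_{\chi/t}(\g\otimes K)$-module has dimension divisible by $p^{e(\chi)}$.
\end{prop}

\begin{proof}
It suffices to treat an absolutely simple module $M$ defined over a finite extension $K'$ of $k(t)$. Choose a discrete valuation ring $\mathcal O$ of $K'$ dominating $k[t]_{(t)}$; its residue field is $k$. Let $A\subset\End(M)$ be the $\mathcal O$-algebra generated by the operators $tx$ for $x\in\g$. These satisfy
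\[
[tx,ty]=t\cdot t[x,y],\qquad (tx)^p=t^{p-1}\cdot tx^{[p]}+\chi(x)^p .
\]
So $A$ is a finitely generated $\mathcal O$-module. It spans $\End(M)$, hence is free of rank $(\dim M)^2$. The algebra $\bar A:=A\otimes_{\mathcal O}k$ is commutative. It is generated by the images $z_x$ of the elements $tx-\chi(x)$, and $z_x^p=0$, so it is local.

Commutator with $x\in\g$ preserves $A$. It induces a derivation of $\bar A$ that sends $z_y$ to $\chi([x,y])+z_{[x,y]}$. Put $e=e(\chi)$, let $y_1,\dots,y_{2e}$ be a basis of a complement to $\g_\chi$, and put $z_i=z_{y_i}$. The matrix $(\chi([y_i,y_j]))$ is invertible. Taking $\bar A$-linear combinations, we therefore find derivations $\partial_1,\dots,\partial_{2e}$ of $\bar A$ with $\partial_iz_j=\delta_{ij}$.

If $z_1^{p-1}a=0$, then applying $\partial_1^{p-1}$ shows that $a\in z_1\bar A$. Hence $\bar A$ is free over $k[z_1]/(z_1^p)$, and $\dim\bar A=p\dim(\bar A/z_1\bar A)$. The derivations $\partial_2,\dots,\partial_{2e}$ descend to $\bar A/z_1\bar A$, so we may repeat the argument. Thus $p^{2e}$ divides $\dim\bar A=(\dim M)^2$.
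\end{proof}

\section{Baby Verma modules}\label{verma.sec}

\begin{para}\label{setup}
Let $Z_p$ be the central subalgebra of $U(\g)$ generated by the elements $x^p-x^{[p]}$, and put $S:=\Spec Z_p$. As a $G$-variety, $S$ is the Frobenius twist $\g^{*(1)}$, and we name its closed points by the corresponding elements of $\g^*$. The algebra $U(\g)$ defines a $G$-equivariant vector bundle of algebras $\cU$ on $S$, with fiber $U_\chi(\g)$ at $\chi$.

For $\la\in\ft^*$, define $\wp\la\in\ft^*$ by $(\wp\la)(h)^p=\la(h)^p-\la(h^{[p]})$. Then $\wp\colon\ft^*\to\ft^{*(1)}$ is a finite \'etale $W$-equivariant homomorphism with kernel $\Lambda$. For $\chi\in\fn^\perp$ and $\nu\in\ft^*$ with $\wp\nu=\chi|_\ft$, we have the baby Verma module
\[
M_\chi(\nu):=U_\chi(\g)\otimes_{U_\chi(\fb)}k_\nu ,
\]
of dimension $p^N$.
\end{para}

\begin{para}\label{Z.def}
\emph{From here to the end of \S\ref{formula.sec}, the derived group of $G$ is simply connected.} So every $h_\alpha$ is nonzero, and we may fix $\rho\in X$ with $\langle\rho,\alpha^\vee\rangle=1$ for all simple $\alpha$. For $\la\in\ft^*$ put
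\[
Z(\la):=M_{\wp\la}(\la-\rho),
\]
and write $v_\la$ for its generator. As a vector space $Z(\la)$ is $U_0(\fn^-)$, so these modules form a vector bundle on $\ft^*$. The torus acts on $Z(\la)$ by $t(uv_\la)=(\Ad(t)u)v_\la$, making it an $X$-graded module. Its character $q\in\Z[X]$ does not depend on $\la$. The differential of this action sends $h\in\ft$ to the operator $h-(\la-\rho)(h)$.

Let $\alpha$ be simple. The vector $x_{-\alpha}^{p-1}v_{s_\alpha\la}$ has weight $s_\alpha(\la-\rho)$ for $\ft$. It is killed by $x_{-\alpha}$ and by $x_\beta$ for all positive $\beta\ne\alpha$, that is, by $\Ad(n_\alpha)\fn$. So there is a well-defined linear map
\[
I_\alpha\colon Z(\la)\to Z(s_\alpha\la),\qquad I_\alpha(uv_\la)=(\Ad(n_\alpha)u)\,x_{-\alpha}^{p-1}v_{s_\alpha\la}\quad(u\in U(\g)).
\]
It depends regularly on $\la$ and is semilinear with respect to $\Ad(n_\alpha)$. Such maps, and their use in Lemma \ref{unram}, are classical; compare \cite{R} and \cite{FP}.
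\end{para}

\begin{lem}\label{I.lem}
The maps $I_\alpha$ have the following properties.
\begin{enumerate}
\item For $t\in T$, the maps $I_\alpha\circ t$ and $s_\alpha(t)\circ I_\alpha$ differ by a nonzero scalar that does not depend on $\la$.
\item On $Z(\la)$ we have $I_\alpha^2=(1-\la(h_\alpha)^{p-1})\,n_\alpha^2$, where $n_\alpha^2\in T$ acts as in \ref{Z.def}.
\item The composites of the $I_\alpha$ along two reduced words for $w\in W$ differ by a nonzero scalar that does not depend on $\la$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case the two maps are semilinear for the same element of $N_G(T)$, so it suffices to compare them on $v_\la$. Part (1) is then immediate. For (2), put $x=\la(h_\alpha)$. We have
\[
I_\alpha^2v_\la=x_\alpha^{p-1}x_{-\alpha}^{p-1}v_\la=(p-1)!\prod_{i=1}^{p-1}(x-i)\,v_\la=(1-x^{p-1})v_\la .
\]
For (3), either composite sends $v_\la$ to $\pm\prod x_{-\beta}^{p-1}\,v_{w\la}$. Here $\beta$ runs over the positive roots with $w^{-1}\beta<0$, and the order and the sign depend only on the word. In any order, the product spans the lowest $T$-weight space of $U_0(\fn^-\cap w\fn)$, which is one-dimensional.
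\end{proof}

Call $\la\in\ft^*$ \emph{unramified} if $\la(h_\alpha)\notin\Fp^\times$ for all $\alpha\in\Phi$.

\begin{lem}\label{unram}
Every $\xi\in\ft^*$ equals $\wp\la$ for some unramified $\la$. For such a $\la$, the module $Z(\la)$ is simple and is free of rank one over $U_0(\fn)$, and $\End_k Z(\la)$ is a direct factor of the algebra $U_\xi(\g)$.
\end{lem}

\begin{proof}
Choose an $\Fp$-linear map $\sigma\colon k\to k$ with $\sigma(a)^p-\sigma(a)=a^p$, and put $\la=(1\otimes\sigma)\xi\in\Lambda\otimes_{\Fp}k$. Then $\wp\la=\xi$. If $\la(h_\alpha)=\sigma(\xi(h_\alpha))$ lies in $\Fp$, then $\xi(h_\alpha)=0$, so $\la(h_\alpha)=0$. Thus $\la$ is unramified.

Now let $\la$ be any unramified weight with $\wp\la=\xi$, and put $Z=Z(\la)$. By Lemma \ref{I.lem}(2), all the maps $I_\alpha$ between the modules $Z(w\la)$ are bijective. Composing along a reduced word for the longest element of $W$, we find that $Z$ is freely generated over $U_0(\fn)$ by $\prod_{\beta>0}x_{-\beta}^{p-1}v_\la$. This vector spans the socle of $Z$ as a module over the local Frobenius algebra $U_0(\fn^-)$, so it lies in every nonzero submodule. Hence $Z$ is simple.

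The restricted module $Z^*\otimes Z$ is induced from the $U_0(\fb)$-module $Z^*\otimes k_{\la-\rho}$. The latter is free over $U_0(\fn)$, hence projective, because $U_0(\ft)$ is semisimple. So $Z\otimes Z^*\otimes Z$ is a projective $U_\xi(\g)$-module, and so is its direct summand $Z$. As $U_\xi(\g)$ is a Frobenius algebra, $Z$ is also injective, and the last claim follows.
\end{proof}

\begin{para}\label{rs}
Call $\xi\in\ft^*$ \emph{regular} if $\xi(h_\alpha)\ne0$ for all $\alpha$. In that case all $p^{\dim T}$ elements of $\wp^{-1}(\xi)$ are unramified. The corresponding modules $Z(\la)$ are pairwise non-isomorphic, because $Z(\la)^\fn=kv_\la$. Counting dimensions gives
\begin{equation}\label{split}
U_\xi(\g)=\prod_{\wp\la=\xi}\End_k Z(\la)\qquad(\xi\in\ft^*_\reg).
\end{equation}

For regular $\xi$ we have $\g_\xi=\ft$ and $\g\cdot\xi=\ft^\perp$, and $T$ is the identity component of the stabilizer of $\xi$. It follows that $G\times^{N_G(T)}\ft^*_\reg\to\g^*$ is \'etale and injective, hence an open immersion. Let $S_0\subset S$ be the Frobenius twist of its image. Then
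\[
S_0=G\times^\Gamma\ft^{*(1)}_\reg,\qquad\text{where }\Gamma:=G_1\cdot N_G(T).
\]
\end{para}

\section{A bimodule}\label{bimod.sec}

\begin{para}\label{Y.def}
The central idempotents of $\cU$ form a closed subscheme of the total space of $\cU$. It is \'etale over $S$, because central idempotents lift uniquely along nilpotent thickenings of the base. Let $\Sigma$ be the open subscheme of those idempotents $\varepsilon$ for which $\varepsilon\,\cU$ is an Azumaya algebra of rank $p^{2N}$. It is a quasi-affine $G$-variety. (Under restrictions on $p$, these Azumaya algebras are studied in \cite{BGo} and used in \cite{BMR}.)

Fix $c\in k^\times$. Let $\cU'$ and $\Sigma'$ be the pullbacks of $\cU$ and $\Sigma$ under the automorphism $\chi\mapsto c\chi$ of $S$, and put
\[
Y:=\Sigma\times_S\Sigma'.
\]
This is a quasi-affine $G$-variety, \'etale over $S$. By Lemma \ref{unram}, it has a point over every $\xi\in\ft^*$. It carries four $G$-equivariant bundles of algebras: $\cU$, $\cU'$, and their tautological direct factors $\cA$, $\cA'$. At a point over $\chi$, their fibers are $U_\chi(\g)$, $U_{c\chi}(\g)$, and two copies of $\Mat_{p^N}(k)$.

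Let $Y_0$ and $Y_T$ be the parts of $Y$ over $S_0$ and $\ft^{*(1)}_\reg$ respectively, so that $Y_0=G\times^\Gamma Y_T$. By \eqref{split},
\[
Y_T=\{(\mu,\mu')\in\ft^*\times\ft^*\mid\wp\mu\text{ is regular and }\wp\mu'=c\,\wp\mu\},
\]
and the fibers of $\cA$ and $\cA'$ at $(\mu,\mu')$ are $\End_k Z(\mu)$ and $\End_k Z(\mu')$. The connected group scheme $G_1T$ acts trivially on $Y_T$. The bijections $I_\alpha$ show that $N_G(T)$ acts through the diagonal action of $W$.
\end{para}

\begin{para}\label{E.def}
For $z=(\mu,\mu',\delta)\in Y_T\times\Lambda$, put
\[
E_z:=\Hom_k\big(Z(\mu+\delta),Z(\mu'+\delta)\big)\otimes\Hom_k\big(Z(\mu'),Z(\mu)\big).
\]
Let $E$ be the vector bundle on $Y_T$ whose fiber at $(\mu,\mu')$ is $\bigoplus_{\delta\in\Lambda}E_{(\mu,\mu',\delta)}$. The first tensor factor is a $(\cU',\cU)$-bimodule, and the second is an $(\cA,\cA')$-bimodule. So $E$ is a module over
\[
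\mathcal B:=\cU'\otimes\cU^{\op}\otimes\cA\otimes\cA'^{\,\op}.
\]
\end{para}

\begin{prop}\label{descent}
The bundle $E$ has a structure of $\Gamma$-equivariant $\mathcal B$-module in which $T$ acts as in \ref{Z.def}.
\end{prop}

\begin{proof}
Put $\xi=\wp\mu$. The diagonal action of $\g$ on $E_z$ has $p$-character $(c\xi-\xi)+(\xi-c\xi)=0$, so it defines an action of $G_1$. By the Leibniz rule, this action is compatible with the adjoint action on $\mathcal B$. Since
\[
(\mu'+\delta)-(\mu+\delta)+\mu-\mu'=0,
\]
its restriction to $\ft$ is the differential of the action of $T$.

We next extend the action of $T$ to $N_G(T)$. Let $W$ act diagonally on $Y_T\times\Lambda$. Given $z$ and a root $\alpha$, put $x=\mu(h_\alpha)$ and $x'=\mu'(h_\alpha)$, and let $d\ge0$ be an integer representing $\delta(h_\alpha)\in\Fp$. Then $x'^p-x'=c^p(x^p-x)\ne0$. Therefore the numbers
\[
r_i:=\frac{c\,(x+i)}{x'+i}\qquad(i\in\Z/p\Z)
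\]
are defined and nonzero, and
\begin{equation}\label{period}
r_0r_1\cdots r_{p-1}=1 .
\end{equation}
So $a_\alpha(z):=r_0r_1\cdots r_{d-1}$ does not depend on the choice of $d$. It is an invertible regular function of $z$, and $a_{w\alpha}(wz)=a_\alpha(z)$ for $w\in W$. Take $d<p$. Replacing $\alpha$ by $-\alpha$ replaces $r_i$ by $r_{-i}$ and $d$ by $p-d$. Hence $a_{-\alpha}(z)=r_{d+1}\cdots r_p$, and \eqref{period} gives
\begin{equation}\label{norm}
a_\alpha(z)\,a_{-\alpha}(z)=r_0/r_d .
\end{equation}

For $\alpha$ simple, define $\tilde I_\alpha\colon E_z\to E_{s_\alpha z}$ by
\[
\tilde I_\alpha(\varphi\otimes\psi)=I_\alpha\varphi I_\alpha^{-1}\otimes I_\alpha\psi I_\alpha^{-1},
\]
and put $J_\alpha:=a_\alpha(z)\,\tilde I_\alpha$ on $E_z$. We check that $T$ and the $J_\alpha$ satisfy the defining relations of $N_G(T)$.

The scalars in Lemma \ref{I.lem}(1) and (3) do not depend on the weight, so they cancel in $\tilde I_\alpha$. Thus $J_\alpha\circ t=s_\alpha(t)\circ J_\alpha$, and the $\tilde I_\alpha$ satisfy the braid relations. Along a reduced word for $w$, the composite of the $J_\alpha$ on $E_z$ is the composite of the $\tilde I_\alpha$ multiplied by
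\[
\prod_{\beta>0,\ w\beta<0}a_\beta(z).
\]
This factor depends only on $w$ and $z$, so the $J_\alpha$ also satisfy the braid relations.

Finally, $1-y^{p-1}=-(y^p-y)/y$, so Lemma \ref{I.lem}(2) gives
\[
\tilde I_\alpha^2=\frac{c^p(x+d)}{x'+d}\cdot\frac{x'}{c^p\,x}\;n_\alpha^2=\frac{r_d}{r_0}\;n_\alpha^2
\]
on $E_z$. As $a_\alpha(s_\alpha z)=a_{-\alpha}(z)$, equation \eqref{norm} yields $J_\alpha^2=n_\alpha^2$.

So $N_G(T)$ acts on $E$. The action is algebraic, because the action of $T$ and the finitely many maps $J_\alpha$ are. Each $n\in N_G(T)$ is semilinear with respect to $\Ad(n)$ for each of the four actions of $U(\g)$. Hence $G_1\rtimes N_G(T)$ acts, compatibly with $\mathcal B$. By the first paragraph of the proof, the two actions of $T_1=G_1\cap N_G(T)$ agree, so the action factors through $\Gamma$.
\end{proof}

\begin{para}\label{sheaf}
Restriction is a tensor equivalence from $G$-equivariant vector bundles on $Y_0=G\times^\Gamma Y_T$ to $\Gamma$-equivariant vector bundles on $Y_T$. So $E$ is the restriction of a $G$-equivariant $\mathcal B$-module $\cE_0$ on $Y_0$ that is a vector bundle.

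Write $j\colon Y_0\to Y$ for the inclusion. Like every equivariant quasi-coherent sheaf on $Y$, the sheaf $j_*\cE_0$ is the directed union of its equivariant coherent subsheaves \cite[\S1]{Th}. Choose one that restricts to $\cE_0$, and let $\cE$ be the $\mathcal B$-submodule it generates. Then \emph{$\cE$ is a coherent equivariant $\mathcal B$-module on $Y$ that extends $\cE_0$.}
\end{para}

\section{Formula for the Euler characteristic}\label{formula.sec}

\begin{para}\label{res}
Fix $\xi\in\ft^*$ and a point $y_0\in Y$ over $\xi$. All points of $Y$ over $\ft^*$ are fixed by $T$. As $Y$ is quasi-affine, $y_0$ has a $T$-stable affine open neighborhood $V$. The algebra
\[
A:=\cU(V)=k[V]\otimes_{Z_p}U(\g)
\]
is $X$-graded, finite over $k[V]$, and flat over $U(\g)$.

If $y\in V$ lies over $\chi$, a $U_\chi(\g)$-module $M$ may be regarded as an $A$-module $M_y$, on which $k[V]$ acts by evaluation at $y$. Because $V$ is \'etale over $S$, the module $M_y$ is a direct summand of $A\otimes_{U(\g)}M$. The global dimension of $U(\g)$ is $\dim\g$, so $M_y$ has projective dimension at most $\dim\g$.

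Every simple $A$-module has the form $M_y$, and a finitely generated right $A$-module is projective if its $\Tor_1$ with every simple module vanishes. So we may truncate a graded free resolution of the right $A$-module $\cE(V)$ to get a finite resolution
\[
0\to P_{\dim\g}\to\dots\to P_1\to P_0\to\cE(V)\to0
\]
by finitely generated graded projective modules.

Write $\bar q$ for the character of the dual of $Z(\la)$. Both $q$ and $\bar q$ are characters of spaces of dimension $p^N$.
\end{para}

\begin{prop}\label{formula}
For every $X$-graded $U_\xi(\g)$-module $M$, we have
\[
\sum_i(-1)^i\ch(P_i\otimes_AM_{y_0})=q\,\bar q\,\ch M .
\]
\end{prop}

\begin{proof}
Consider first the modules $Z(\la)$. The pairs $(y,\la)\in V\times\ft^*$ with $y$ over $\wp\la$ form a variety that is \'etale over $\ft^*$. The spaces $P_i\otimes_AZ(\la)_y$ are the fibers of a graded vector bundle on this variety, so their characters are locally constant. The pairs with $\wp\la$ regular are dense. It therefore suffices to compute the alternating sum at such a pair, where $y=(\mu,\mu')\in Y_T$.

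The sheaf $\cE$ is a vector bundle near $y$, so the fibers of the $P_i$ at $y$ form a resolution of the fiber of $E$. By \eqref{split}, the complex $P_\bullet\otimes_AZ(\la)_y$ has homology only in degree $0$, and only the summand with $\delta=\la-\mu$ contributes. The homology is
\[
Z(\mu'+\la-\mu)\otimes\Hom_k\big(Z(\mu'),Z(\mu)\big),
\]
whose character is $q\cdot q\bar q$. This proves the formula for $M=Z(\la)$, for every $\la$ with $\wp\la=\xi$.

For general $M$, let $f(M)\in\Z[X]$ be the difference of the two sides. It is additive in short exact sequences and commutes with shifts of the grading. Since $U_0(\fn^-)$ is local, $Z(\la)$ has a unique maximal submodule, which is $T$-stable. So its simple quotient $L(\la)$ is graded. Every nonzero graded $U_\xi(\g)$-module contains a homogeneous $\ft$-eigenvector killed by $\fn$. Hence every simple object among the graded modules is a shift of some $L(\la)$.

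The degree $0$ part of $Z(\la)$ is $kv_\la$, and its other degrees are sums of negative roots. So a graded composition series of $Z(\la)$ gives
\[
0=f(Z(\la))=\sum_{\wp\la'=\xi}m_{\la\la'}\,f(L(\la')),
\]
where $(m_{\la\la'})$ is a square matrix of polynomials in the $e^{-\alpha}$, $\alpha$ simple, whose constant term is the identity matrix. Its determinant is a nonzero element of the domain $\Z[X]$. Hence $f(L(\la))=0$ for all $\la$, and so $f=0$.
\end{proof}

\section{Conclusion of the proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{B}]
By symmetry, it suffices to show that $D(c\chi)$ divides $D(\chi)$. We may replace $\chi$ by a $G$-conjugate. The set $G\cdot\fn^\perp$ is closed, and it is dense by \ref{rs}, so we may assume that $\chi\in\fn^\perp$. Then $\xi:=\chi|_\ft$ lies in the closure of $T\cdot\chi$. We apply \S\ref{formula.sec} to this $\xi$.

Let $P_+$ and $P_-$ be the sums of the $P_i$ with $i$ even and odd respectively. Every simple $U_\xi(\g)$-module is some $L(\la)$, so it admits a grading. By Proposition \ref{formula}, the projective modules
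\[
P_+\qquad\text{and}\qquad P_-\oplus A^{\oplus p^{2N}}
\]
give spaces of the same dimension when tensored with any simple module at $y_0$. These dimensions are the multiplicities of the indecomposable summands of their fibers at $y_0$. So the two fibers are isomorphic $U_\xi(\g)$-modules.

Lift an isomorphism of fibers to an $A$-linear map $P_+\to P_-\oplus A^{\oplus p^{2N}}$. This is a map of vector bundles on $V$, so it is an isomorphism on an open neighborhood $V'$ of $y_0$. The image of $V'$ in $S$ is open and contains $\xi$. After conjugating $\chi$ by an element of $T$, we may therefore choose $y\in V'$ over $\chi$. For every $U_\chi(\g)$-module $M$ we then have
\begin{equation}\label{euler}
\sum_i(-1)^i\dim\Tor^A_i(\cE(V),M_y)=p^{2N}\dim M .
\end{equation}

The algebra $\cU'\otimes\cA\otimes\cA'^{\,\op}$ acts on $\cE(V)$ by $A$-linear maps. So it acts on each of these $\Tor$ groups, and it does so through its fiber at $y$, which is $U_{c\chi}(\g)\otimes\Mat_{p^{2N}}(k)$. Hence the $i$th group has the form $M_i\otimes k^{p^{2N}}$ for a $U_{c\chi}(\g)$-module $M_i$. Now \eqref{euler} reads
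\[
\dim M=\sum_i(-1)^i\dim M_i,
\]
and $D(c\chi)$ divides the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
There is a central extension $G'\to G$ by a torus such that the derived group of $G'$ is simply connected. The map on Lie algebras is surjective, so pulling back $\chi$ does not change $e(\chi)$, and $U_\chi(\g)$-modules pull back as well. We may thus assume that $G=G'$.

Let $M$ be a $U_\chi(\g)$-module. Extend scalars to the field $K$ of Proposition \ref{generic}. Over $K$, that proposition says that $p^{e(\chi)}$ divides $D(\chi/t)$. By Theorem \ref{B} over $K$, this number equals $D(\chi)$, which divides $\dim M$.
\end{proof}

\section{Two sources of small modules}\label{small.sec}

The rest of the paper concerns Theorem \ref{C}.

\begin{para}\label{principal}
Call $\chi\in\fb^\perp$ \emph{principal} if $\chi(x_{-\alpha})\ne0$ for every simple root $\alpha$. The principal forms make up a $B$-stable open subset of $\fb^\perp$, and none of them vanishes on $w\fn$ for $w\ne1$. By the Bruhat decomposition, the fiber of the proper map
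\[
\pi\colon G\times^B\fn^\perp\to\g^*
\]
over a principal form is a single point. So $G\cdot\fb^\perp$ has dimension $2N$. In every characteristic it is a finite union of orbits; the last cases of this were proved in \cite{X}. Hence some principal form has an orbit of dimension $2N$. It follows that (KW) fails if $G$ has the property
\[
\text{for some $\nu\in\Lambda$, the module $M_\chi(\nu)$ is reducible for all principal $\chi$.} \tag{R}
\]

Baby Verma modules for the adjoint quotient of a group pull back to baby Verma modules for the group. Those for a standard Levi subgroup induce to those for $G$. So \emph{$G$ satisfies \emph{(R)} if the adjoint quotient of one of its standard Levi subgroups does.}
\end{para}

\begin{lem}\label{center}
Let $\rho$ be half the sum of the positive roots. If $\rho-w\rho$ lies in $pX$ but not in $pQ$ for some $w\in W$, then $M_\chi(0)$ is reducible for every principal $\chi$.
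\end{lem}

\begin{proof}
Regard $M_\chi(0)$ as a module for the Lie algebra of the adjoint group, so that its weights lie in $Q/pQ$. Suppose that $v\ne0$ is killed by $\fn$ and has weight $\nu$. Let $\alpha$ be simple, and choose $a\ge0$ with $a\equiv\langle\nu,\alpha^\vee\rangle+1\bmod p$. Then $x_{-\alpha}^av$ is killed by $\fn$ and has weight $s_\alpha\nu-\alpha$. It is nonzero because $x_{-\alpha}^p$ acts as a nonzero scalar.

Starting from the generator $v_0$ and repeating, we obtain a vector $v'\ne0$ killed by $\fn$, of weight $w\rho-\rho$. This weight is nonzero in $Q/pQ$, so $v'\notin kv_0$. It is zero in $X/pX$, so $v_0\mapsto v'$ defines a $\g$-endomorphism of $M_\chi(0)$. That endomorphism is not a scalar.
\end{proof}

The second source is the existence in bad characteristic of stabilizers in $W$ that are not generated by reflections, a phenomenon studied by Steinberg \cite{St}. We use two facts about the center of $U(\g)$. It is a normal domain, finite over $Z_p$ \cite{Z}. And if the dimension of a simple module equals the PI degree of $U(\g)$, then its central character is a smooth point of the spectrum of the center \cite[\S3]{BG}.

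\begin{lem}\label{purity}
Suppose that the derived group of $G$ is simply connected and that $W$ acts faithfully on $\ft^*$. Let $\la\in\ft^*$ satisfy $\la(h_\alpha)\ne0$ for all $\alpha\in\Phi$. Suppose that $\la$ is fixed by an element $w\ne1$ of the group generated by the reflections $s_\alpha$ with $\la(h_\alpha)\in\Fp$. Then $M_\chi(\la-\rho)$ is reducible for every $\chi\in\wp\la+\fb^\perp$.
\end{lem}

\begin{proof}
Put $\xi=\wp\la$. Let $O\subset\g^*$ be the open set over which $\pi$ is finite. It is stable under $G$ and under scalars. If $\chi_0$ is principal and supported on the negative simple root spaces, then $\xi+\chi_0$ is $T$-conjugate to a multiple of $a\xi+\chi_0$ for every $a\ne0$, so it lies in $O$. Thus $O$ meets $\xi+\fb^\perp$ in a dense set. Reducibility is a closed condition, so we may assume that $\chi\in O$.

Put $\tilde O=\pi^{-1}(O)$, and let $\tau\colon\tilde O\to\ft^*$ be the smooth map induced by restriction of forms to $\ft$. For regular $\eta\in\ft^*$, the unipotent radical of $B$ maps isomorphically onto the orbit $\eta+\fb^\perp$. So over $G\cdot\ft^*_\reg$, the map $\pi$ is the Galois covering by $G/T\times\ft^*_\reg$, with group $W$. As $\tilde O$ is normal and finite over $O$, the action of $W$ extends to $\tilde O$. It commutes with $G$, and $\tau$ is $W$-equivariant.

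We claim that $s_\alpha$ fixes every point of $\tilde O$ whose image under $\tau$ vanishes on $h_\alpha$. We may assume that $\alpha$ is simple and that the point is $(1,\eta)$ with $\eta\in\fn^\perp$. Let $P_\alpha$ be the corresponding minimal parabolic subgroup, and $\mathfrak u$ the Lie algebra of its unipotent radical. The map $\tilde O\to G\times^{P_\alpha}\mathfrak u^\perp$ is $s_\alpha$-invariant, because it is so over $G\cdot\ft^*_\reg$. Its fiber through $(1,\eta)$ consists of the $gB\in P_\alpha/B=\mathbb P^1$ with $\eta(\Ad(g)x_\alpha)=0$. In suitable homogeneous coordinates this equation is
\[
ab\,\eta(h_\alpha)+a^2\eta(x_{-\alpha})=0 .
\]
The fiber is finite and $\eta(h_\alpha)=0$, so the fiber is a single point. This proves the claim.

Now put $\tilde C:=\tilde O^{(1)}\times_{\ft^{*(1)}}\ft^*$, with the diagonal action of $W$. It is smooth, and it is finite over $O^{(1)}$. By the claim, $w$ fixes the point $z=((1,\chi),\la)$. Let $C$ be the part over $O^{(1)}$ of the spectrum of the center of $U(\g)$. By \ref{rs}, the algebra $\cU$ is separable over $S_0$, the PI degree of $U(\g)$ is $p^N$, and the part of $C$ over $S_0$ is $G\times^\Gamma\wp^{-1}(\ft^{*(1)}_\reg)$. This is also the part of $\tilde C/W$ over $S_0$. By normality, $C=\tilde C/W$. The center acts on $M_\chi(\la-\rho)$ through the image of $z$ in $C$. Indeed, this holds for the pairs $(\chi,\la)$ with $\wp\la$ regular, where the module is a $B$-conjugate of $Z(\la)$, and so it holds for all pairs by continuity.

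Suppose that $M_\chi(\la-\rho)$ is simple. Then $C$ is smooth at the image of $z$. The map $\tilde C\to C$ is not \'etale at $z$, because $w$ fixes $z$. By purity of the branch locus, it fails to be \'etale along an irreducible divisor $\Delta$ through $z$. Some $w'\ne1$ then fixes $\Delta$ pointwise.

The action of $W$ is free over $S_0$, and $\tilde C\to\ft^*$ is smooth. So $\Delta$ maps dominantly to a hyperplane $\{\la'\mid\la'(h_\alpha)=i\}$ with $\alpha\in\Phi$ and $i\in\Fp$. Since $z\in\Delta$, we have $i=\la(h_\alpha)\ne0$, and the hyperplane spans $\ft^*$. Thus $w'$ acts trivially on $\ft^*$, contrary to hypothesis.
\end{proof}

\section{Proof of Theorem \ref{C}}

Suppose that $p$ is not listed in Table \ref{primes}. Outside type $A$, the simply connected cover of $G$ satisfies the standard hypotheses and has the same Lie algebra as $G$. In type $A$, the isogeny $G\to\PGL_n$ is \'etale, so $\g$ is a quotient of $\mathfrak{gl}_n$, and $\GL_n$ satisfies the standard hypotheses. In both cases (KW) follows from Premet's theorem.

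We now show that (KW) fails for each entry of the table.

\begin{para}\label{typeA}
\emph{$G=\SL_n/\boldsymbol{\mu}_m$ and $p$ divides $n/m$.} For a suitable $n$-cycle $w$ we have $\rho-w^j\rho=n\omega_j$ for $0<j<n$, where the $\omega_j$ are the fundamental weights. The weight $(n/p)\omega_1$ lies in $X$ and not in $Q$, so Lemma \ref{center} gives (R).
\end{para}

\begin{para}
\emph{Types $B_n$, $C_n$, $F_4$ with $p=2$, and type $G_2$ with $p=3$.} Let $L$ be the subgroup generated by $T$ and the long root subgroups, and let $\fl$ be its Lie algebra. Lemma \ref{center} applies to $L$. For $p=2$, there are two orthogonal simple roots $\alpha,\alpha'$ of $L$ whose sum is twice a short root of $G$, and we take $w=s_\alpha s_{\alpha'}$. For $p=3$, the group $L$ is $\SL_3$, treated in \ref{typeA}. So (KW) fails for $L$, for a composition factor $M$ of some $M_\chi(0)$.

In these characteristics, the elements $x_\beta$ and $h_\beta$ with $\beta$ short span a restricted ideal $\fs$ of $\g$, and $\g=\fl+\fs$. The intersection $\fl\cap\fs$ is spanned by the $h_\beta$ and is central in $\fl$, so it acts as zero on $M_\chi(0)$. Hence $M$ is a module over $\g/\fs$. Its $p$-character as a $\g$-module restricts to $\chi$ on $\fl$, so its $G$-orbit has dimension at least $\dim L\cdot\chi$. Thus (KW) fails for $G$.
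\end{para}

\begin{para}
\emph{Type $G_2$ with $p=2$.} Let $\alpha$ and $\beta$ be the short and long simple roots. Let $\fq$ be spanned by $\ft$ and all root vectors other than $x_{-2\alpha-\beta}$, $x_{-3\alpha-\beta}$, and $x_{-3\alpha-2\beta}$. Because $[x_{-\alpha},x_{-\alpha-\beta}]=\pm2x_{-2\alpha-\beta}=0$, this is a restricted subalgebra. Let $\chi\in\fq^\perp$ be a nonzero form of $T$-weight $\gamma=2\alpha+\beta$. Inducing the trivial $\fq$-module gives a $U_\chi(\g)$-module of dimension $8$.

The line $k\chi$ is not fixed by the root subgroups for the five roots $\delta$ with $\langle\gamma,\delta^\vee\rangle<0$. Nor is it fixed by the one for $\alpha$, because $\chi([x_\alpha,x_{-3\alpha-\beta}])\ne0$. So the orbit of the line has dimension at least $6$, and $\dim G\cdot\chi\ge7$. As $2^7$ does not divide $8^2$, (KW) fails.
\end{para}

\begin{para}\label{rest}
\emph{The remaining cases.} By \ref{principal}, it suffices to prove (R) for the adjoint groups of the types in the first row of the following table.
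\[
\begin{array}{c|cccc}
\Phi&D_4&E_6&F_4&E_8\\ \hline
p&2&3&3&5\\
\Phi'&A_1^4&A_2^3&A_2^2&A_4^2
\end{array}
\]
Change notation, and let $G$ be the group of type $F_4$ or $E_8$, or the standard Levi subgroup of type $D_4$ or $E_6$ in $E_8$. Its derived group is simply connected, and $\g$ maps onto the Lie algebra of its adjoint quotient. So it suffices to prove (R) for $G$ with $\nu\in Q/pQ$.

We take $\rho$ to be half the sum of the positive roots; it lies in $Q$. The group $W$ acts faithfully on $X/pX$. For odd $p$ this is Minkowski's lemma. For $p=2$ it holds because only $\pm1\in W(E_8)$ act trivially modulo $2$, and $-1$ is not in the subgroup $W(D_4)$.

Exactly one simple coroot has coefficient $p$ in the highest root of the dual root system. Choose $\omega\in X$ that pairs to $1$ with that coroot and to $0$ with the other simple coroots. The roots $\alpha$ with $p\mid\langle\omega,\alpha^\vee\rangle$ form a system $\Phi'$ of the type shown, whose root lattice $Q'$ has index $p$ in $Q$. Let $\rho'$ be half the sum of the positive roots in $\Phi'$. It lies in $Q$: for odd $p$ it lies in $Q'$, and for $D_4$ it is the sum of the simple roots.

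Every component of $\Phi'$ has type $A_{p-1}$. By the formula in \ref{typeA}, every class of weights of $\Phi'$ modulo $Q'$ contains an element $(\rho'-w\rho')/p$ with $w\in W(\Phi')$. Applying this to a nonzero class in $Q/Q'$, we get $w\ne1$ in $W(\Phi')$ with $\rho'-w\rho'\in pQ$.

For $a\in k\setminus\Fp$, put $\la=\rho'+a\omega\in\ft^*$. Then $w$ fixes $\la$. For positive $\alpha\in\Phi'$, the integer $\langle\rho',\alpha^\vee\rangle$ lies between $1$ and $p-1$, so $\la(h_\alpha)\in\Fp^\times$. For $\alpha\notin\Phi'$, we have $\la(h_\alpha)\notin\Fp$. So Lemma \ref{purity} applies. Reducibility is a closed condition, so the conclusion of the lemma holds also for $a=0$. That is, $M_\chi(\rho'-\rho)$ is reducible for all $\chi\in\fb^\perp$. This proves (R) and completes the proof of Theorem \ref{C}.\hfill$\square$
\end{para}

\begin{eg}\label{E8}
Let $G$ have type $E_8$, let $p=5$, and let $\chi$ correspond to a regular nilpotent element under $\g\cong\g^*$. The orbit of $\chi$ has dimension $240$, so (KW) would give $D(\chi)=5^{120}$. By \ref{rest}, $D(\chi)$ is a proper divisor of $5^{120}$. The centralizer $\g_\chi$ has dimension $10$ \cite{Sw}, so $e(\chi)=119$. Theorem \ref{A} now gives
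\[
D(\chi)=5^{119}.
\]
\end{eg}

\end{document}
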